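\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Lipschitz approximation via entropy]{Lipschitz approximation of Sobolev maps via entropy on Wiener space and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Hilbert space valued map of class $\DD_{2,1}$ on a Wiener space $(W,H,\mu)$. We prove that for all $\eps\in(0,1)$ and $\kappa>0$ there are a number $k\in[\kappa,C(\eps)\kappa]$ and at most $e^k$ maps $g_a$ such that
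$$
E\Big[\min_a|F-g_a|^2\Big]\le\eps^2\|\nabla F\|_2^2,
\qquad
\Lip(g_a)\le\frac{\eps\|\nabla F\|_2}{\sqrt k},
$$
where $C(\eps)$ depends only on $\eps$. A F\"ollmer shift then makes the index $a$ independent of the Brownian path, with an error of the same order. We deduce that noise stable algorithms, polynomials of bounded degree and Lipschitz algorithms have the same power to find approximate solutions of an arbitrary search problem with Gaussian input. We also deduce that, at the scale of large deviations, the Sobolev controls in the Bou\'e--Dupuis formula can be replaced by adapted shifts which are invertible and bi-Lipschitz uniformly in the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Consider the Wiener measure $\mu$ on $W=C_0([0,1],\R^d)$, its Cameron--Martin space $H$, and the space $L^2_a(\mu,H)$ of square integrable $H$-valued maps with adapted time derivative. The formula of Bou\'e and Dupuis \cite{BD} reads
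$$
-\log E[e^{-f}]=\inf_{u\in L^2_a(\mu,H)}J(u),\qquad
J(u)=E\Big[f\circ(I_W+u)+\frac12|u|_H^2\Big].
$$
\"Ust\"unel \cite{U} extended it to a large class of unbounded $f$. He showed that $u$ is a minimizer exactly when $I_W+u$ is almost surely left invertible and maps $\mu$ to the normalized measure $e^{-f}d\mu$. One ingredient of his work is that sufficiently differentiable adapted shifts are invertible.

In most applications $f$ depends on a large parameter $N$, and both $f$ and $|u|_H^2$ are of order $N$. One then needs regularity which is uniform in $N$, and this can mean two different things. For a map $F$ with values in $\R^N$, one can ask that
\begin{equation}\label{two}
E\big[\|\nabla F\|_{HS}^2\big]\le DN
\qquad\text{or that}\qquad
\|\nabla F\|_{op}\le L\ \text{ almost surely}.
\end{equation}
The first condition is the one that the Malliavin calculus provides. It holds for all polynomials of bounded degree and of variance $O(N)$. The second is the one that gives exponential concentration and logarithmic Sobolev inequalities. It implies the first, with $D=L^2$. In the other direction, the Lusin type theorem of Ambrosio, Bru\`e and Trevisan \cite{ABT} yields Lipschitz constants of the size of the Hilbert--Schmidt norm, that is, of order $\sqrt N$. No single approximating map can do better, as one sees by taking for $F$ a linear map of rank one.

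The same two conditions divide the theory of random optimization. The overlap gap method obstructs noise stable algorithms, and in particular low degree polynomials \cite{GJW,HS2}. The exact thresholds of \cite{HS,HSS,MS}, on the other hand, are proved for Lipschitz algorithms, and their proofs rely on concentration. Sellke \cite{Sel} discusses the problem of unifying the two classes. He solves it for the task of finding wells of a spherical spin glass, using the local strict concavity of the Hamiltonian. Montanari and Wein \cite{MW} gave a reduction of a similar kind for rank one matrix estimation.

We show that the two conditions in \eqref{two} are equivalent up to a small error and a small amount of entropy, for reasons which do not depend on any model. The main result, Theorem \ref{main}, is the following: {\bf a Hilbert space valued $F\in\DD_{2,1}$ is, up to an error $\eps\|\nabla F\|_2$ in $L^2$, pieced together from $e^k$ maps with Lipschitz constant $\eps\|\nabla F\|_2/\sqrt k$, and $k$ can be prescribed up to a factor depending only on $\eps$.} If $\|\nabla F\|_2^2$ is of order $N$ and $k$ is a small multiple of $N$, the Lipschitz constant is bounded. This can be read as a quantitative counterpart of Kusuoka's decomposition of an $H$-$C^1$ map, on countably many pieces, into a finite rank part and a contraction (cf.\ \cite{UZ}).

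The factor $\eps$ in the Lipschitz constant is what makes the theorem useful. A set of measure $e^{-k}$ is within distance $O(\sqrt k)$ of most of the space, and over such a distance the Lipschitz maps move very little. Hence a map which imitates $F$ on a single piece can be used on the whole space. This has three consequences.
\begin{itemize}
\item The joint law of $(w,F(w))$ is close, in the Wasserstein sense, to that of $(w,g_\alpha(w))$, where the $g_a$ are Lipschitz and $\alpha$ is independent of $w$ (Theorem \ref{shift}).
\item For every search problem with Gaussian input, a stable algorithm whose success probability is bounded below gives a Lipschitz algorithm which finds an approximate solution with probability $1-e^{-cN}$ (Theorem \ref{algo} and Corollary \ref{equiv}). The set of solutions is only assumed to be measurable.
\item The infimum of $J$ over Sobolev controls is matched by adapted shifts which are invertible, with Lipschitz bounds independent of $N$ on the shift and on its inverse (Theorem \ref{control}). This infimum can exceed $-\log E[e^{-f}]$ by a multiple of $N$ (Proposition \ref{gap}).
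\end{itemize}

The proof reduces $F$ to multilinear forms and splits each of them into a regular part and parts of low rank. Splittings of this type go back to the regularity lemmas for Gaussian polynomials of Kane \cite{K} and of De and Servedio \cite{DS}; see also Jones \cite{Jo}. In those works the number of factors is bounded, and the aim is anticoncentration or a central limit theorem. Here the rank is arbitrary, and we have to show that the regular part is close to a Lipschitz map. A bound on its derivative at typical points does not give this directly, because the segment between two typical points need not be typical. We use instead relative entropy to compare its values at two arbitrarily coupled Gaussian vectors. The conclusion is related in spirit to the low entropy decompositions of measures of Austin \cite{A} and Eldan \cite{El}.

There are two limitations. Our bound on $C(\eps)$ is triply exponential, so the applications concern polynomials of bounded degree, whereas for particular problems the method of \cite{HS2} reaches degree $o(N)$. Moreover, we do not claim that the Lipschitz maps can be computed efficiently.

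The time structure of $W$ is used only in Theorem \ref{shift} and in Section \ref{var}. All other results hold, with the same proofs, on an abstract Wiener space and on $\R^M$ or $\R^{\mathbb N}$ with the standard Gaussian measure.

\section{\bf Preliminaries and notation}

Let $K$ be a real separable Hilbert space. We write $\|\cdot\|_2$ for the $L^2$-norm of a random variable and $\|\cdot\|$ for the Hilbert--Schmidt norm of an operator or a tensor. If $F=\sum_qF_q$ is the chaos expansion of $F\in L^2(\mu,K)$, then $F\in\DD_{2,1}(K)$ means that
$$
\|\nabla F\|_2^2=\sum_qq\|F_q\|_2^2<\infty .
$$
The Ornstein--Uhlenbeck semigroup is $P_sF=\sum_qe^{-qs}F_q$. For a Borel map $g:W\to K$, the notation $\Lip(g)\le L$ means that $|g(w+h)-g(w)|\le L|h|_H$ for all $w\in W$ and $h\in H$. If moreover $\dim K<\infty$, then $g\in\DD_{2,1}(K)$ and $\|\nabla g\|_2^2\le L^2\dim K$ by \cite{ES}. The standard Gaussian measure on a Euclidean space is denoted by $\gamma$, and relative entropy by $H(\cdot|\cdot)$.

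We use Nelson's hypercontractivity and the following classical results.
\begin{itemize}
\item (Kirszbraun) A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant.
\item (Talagrand \cite{T}) A probability $\nu$ on $\R^m$ can be coupled with $\gamma$ with mean square distance at most $2H(\nu|\gamma)$. Hence, for every linear map $B$,
\begin{equation}\label{T2}
\Big(\int|Bx|^2d\nu(x)\Big)^{1/2}\le\|B\|+\|B\|_{op}\sqrt{2H(\nu|\gamma)} .
\end{equation}
\item (Maurey \cite{M}) If $B_H$ is the closed unit ball of $H$ and $\Omega\subset W$ is Borel, then
\begin{equation}\label{conc}
\mu(\Omega)\big(1-\mu(\Omega+rB_H)\big)\le e^{-r^2/4}.
\end{equation}
\item (F\"ollmer \cite{F}) Let $(\calF_t)$ be the canonical filtration. If $H(\nu|\mu)<\infty$, there is an adapted $v$ with $E_\nu|v|_H^2=2H(\nu|\mu)$ such that $I_W+v$ is an $(\calF_t)$-Brownian motion under $\nu$.
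\end{itemize}

\begin{definition}
For a square integrable map $F$ on a Gaussian space and $k,L\ge0$, put
$$
\err(F;k,L)=\inf_{\calG}\Big\|\min_{g\in\calG}|F-g|\Big\|_2 ,
$$
where $\calG$ runs over the nonempty families of at most $e^k$ maps with $\Lip(g)\le L$.
\end{definition}

This quantity is nonincreasing in $k$ and $L$, and $\err(F;0,0)\le\|F\|_2$. Forming all sums of two families gives
\begin{equation}\label{sub}
\err(F+F';k+k',L+L')\le\err(F;k,L)+\err(F';k',L').
\end{equation}

In Sections \ref{reg} and \ref{dec} all spaces are finite dimensional. A \emph{tensor of order} $p\ge0$ is an element $T$ of $K\otimes H_1\otimes\dots\otimes H_p$, where each $H_j$ is a copy of $\R^M$. We identify it with the $K$-valued multilinear function $T(x_1,\dots,x_p)$ of independent standard Gaussian vectors, so that $\|T\|=\|T\|_2$. For a nonempty $S\subset\{1,\dots,p\}$, the \emph{flattening} $T_{[S]}$ is $T$ regarded as an operator
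$$
T_{[S]}:\bigotimes_{j\in S}H_j\longrightarrow K\otimes\bigotimes_{j\notin S}H_j .
$$

If an operator $A$ has singular values $s_i$, let $[A]_L$ be the operator obtained by replacing them with $\min(s_i,L)$, and put
$$
\psi_L(A)=\|A-[A]_L\|=\Big(\sum_i(s_i-L)_+^2\Big)^{1/2}.
$$
The operator $[A]_L$ is the nearest point to $A$ in the convex set $\{\|\cdot\|_{op}\le L\}$. Therefore $A\mapsto[A]_L$ and $\psi_L$ are $1$-Lipschitz for the Hilbert--Schmidt norm.

\section{\bf Characterization of the almost Lipschitz maps}\label{reg}

A \emph{Gaussian pair} is a couple $(X,X')$ of random vectors, each with law $\gamma$; their joint law is arbitrary. If $\Phi$ is within $\eta$ of a $\Lambda$-Lipschitz map in $L^2(\gamma)$, then $\|\Phi(X)-\Phi(X')\|_2\le\Lambda\|X-X'\|_2+2\eta$ for every Gaussian pair. We need the converse.

\begin{lemma}\label{kir}
Let $\Phi\in L^2(\gamma,K)$ be continuous on $\R^m$ and let $\eta>0$. Assume that
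$$
E|\Phi(X)-\Phi(X')|^2\le\Lambda^2E|X-X'|^2+\eta^2
$$
for every Gaussian pair. Then $\|\Phi-g\|_2\le\eta$ for some $g$ with $\Lip(g)\le\Lambda$.
\end{lemma}

\begin{proof}
Put $c(x,y)=|\Phi(x)-\Phi(y)|^2-\Lambda^2|x-y|^2$. Apply the Kantorovich duality \cite[Theorem 5.10]{V} to the continuous nonnegative cost $2|\Phi(x)|^2+2|\Phi(y)|^2-c(x,y)$. It gives continuous integrable functions $a,b$ such that $c(x,y)\le a(x)+b(y)$ everywhere and $\int(a+b)d\gamma\le2\eta^2$. Since $c$ is symmetric and vanishes on the diagonal, $\phi=(a+b)/2$ satisfies
$$
c(x,y)\le\phi(x)+\phi(y),\qquad\phi\ge0,\qquad\int\phi\,d\gamma\le\eta^2 .
$$
Let $(e_x)_{x\in\R^m}$ be an orthonormal family in an auxiliary Hilbert space, and let $z_x=(\Lambda x,\sqrt{\phi(x)}\,e_x)$. For $x\ne y$,
$$
|z_x-z_y|^2=\Lambda^2|x-y|^2+\phi(x)+\phi(y)\ge|\Phi(x)-\Phi(y)|^2 .
$$
By Kirszbraun's theorem, $z_x\mapsto\Phi(x)$ has a $1$-Lipschitz extension $\Psi$. The map $g(x)=\Psi(\Lambda x,0)$ is $\Lambda$-Lipschitz and satisfies $|g-\Phi|^2\le\phi$.
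\end{proof}

The next lemma is a truncated form of the noncommutative Khintchine inequality for the fourth moment. The idea of iterating such inequalities over the flattenings of a tensor goes back to \cite{HP}.

\begin{lemma}\label{khin}
Let $A_1,\dots,A_M$ be operators between two Euclidean spaces. Let $A_{\rm row}$ and $A_{\rm col}$ be the block row and the block column which they form, and let $\xi$ have law $\gamma$. For all $\ell,t>0$,
$$
E\,\psi_{t\ell}\Big(\sum_i\xi_iA_i\Big)^2\le
8\psi_\ell(A_{\rm row})^2+8\psi_\ell(A_{\rm col})^2+\frac2{t^2}\sum_i\|A_i\|^2 .
$$
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the spectral projections on $[0,4\ell^2]$ of $\sum A_i^*A_i=A_{\rm col}^*A_{\rm col}$ and of $\sum A_iA_i^*=A_{\rm row}A_{\rm row}^*$ respectively. Put $B_i=QA_iP$. The decomposition $A_i-B_i=(I-Q)A_i+QA_i(I-P)$ is orthogonal, and $s\le2(s-\ell)$ for $s>2\ell$. Hence
\begin{equation}\label{AB}
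\sum_i\|A_i-B_i\|^2\le4\psi_\ell(A_{\rm row})^2+4\psi_\ell(A_{\rm col})^2 .
\end{equation}
Both $\sum B_i^*B_i$ and $\sum B_iB_i^*$ have operator norm at most $4\ell^2$. For $Y=\sum\xi_iB_i$, Wick's formula gives
$$
E\tr(Y^*Y)^2=\tr\Big(\sum_iB_i^*B_i\Big)^2+\tr\Big(\sum_iB_iB_i^*\Big)^2+\sum_{i,j}\tr(B_i^*B_j)^2 .
$$
The last sum is at most $\sum_{i,j}\|B_i^*B_j\|^2=\tr(\sum B_iB_i^*)^2$. Thus $E\tr(Y^*Y)^2\le12\ell^2\sum\|A_i\|^2$. Since $(s-t\ell)_+\le s^2/(4t\ell)$, we get $E\psi_{t\ell}(Y)^2\le t^{-2}\sum\|A_i\|^2$. As $\psi_{t\ell}$ is $1$-Lipschitz, this and \eqref{AB} prove the lemma.
\end{proof}

We can now show that a tensor whose flattenings are nearly bounded is nearly a Lipschitz map.

\begin{theorem}\label{regular}
Let $R$ be a tensor of order $p$, with $1\le p\le q$ and $\|R\|\le1$. Let $\ell>0$, $t>1$ and $\delta=\max_{S\neq\emptyset}\psi_\ell(R_{[S]})$. Then
$$
\err\big(R;0,3q\,t^{q+1}\ell\big)\le4^q(\delta+2/t).
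$$
\end{theorem}

\begin{proof}
\emph{Step 1: truncation.} Let $R_i=R(x_1,\dots,x_i,\cdot)\in K\otimes H_{i+1}\otimes\dots\otimes H_p$, so that $\|R_i\|_2\le1$. For $0\le i<p$ put
$$
m_i=\max_{\emptyset\ne S\subset\{i+1,\dots,p\}}E\,\psi_{t^i\ell}\big((R_i)_{[S]}\big)^2 .
$$
Given $x_1,\dots,x_{i-1}$, the operator $(R_i)_{[S]}$ is a Gaussian sum as in Lemma \ref{khin}. Its column is $(R_{i-1})_{[S]}$ and its row is $(R_{i-1})_{[S\cup\{i\}]}$. Hence $m_i\le16m_{i-1}+2t^{-2}$. Since $m_0=\delta^2$, we obtain $\sqrt{m_i}\le4^i(\delta+1/t)$.

Let $L=t^q\ell$ and define successively
$$
\Phi_0=R,\qquad A_j=\big[(\Phi_{j-1})_{[\{j\}]}\big]_L,\qquad\Phi_j=A_jx_j .
$$
The operator $A_j$ is a continuous function of $x_1,\dots,x_{j-1}$, and $\|A_j\|_{op}\le L$. Integrating in $x_j$ gives $\|\Phi_j\|_2=\|A_j\|_2\le\|\Phi_{j-1}\|_2\le1$ and
$$
\|\Phi_j-R_j\|_2=\big\|A_j-(R_{j-1})_{[\{j\}]}\big\|_2\le\|\Phi_{j-1}-R_{j-1}\|_2+\sqrt{m_{j-1}} .
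$$
So $\Phi=\Phi_p$ satisfies
\begin{equation}\label{trunc}
\|\Phi-R\|_2\le4^q(\delta+1/t).
\end{equation}

\emph{Step 2: an entropy estimate.} Put $\sigma=1/t$ and $\rho=\sqrt{1-\sigma^2}$. Let $(X,Z)$ be a random vector of $\R^{pM}\times\R^{pM}$ whose law has relative entropy $h<\infty$ with respect to $\gamma$. Suppose that $X$ and $Y=\rho X+\sigma Z$ both have law $\gamma$. We claim that
\begin{equation}\label{ent}
\|\Phi(X)-\Phi(Y)\|_2\le\sqrt2\,p\sigma+2L\sqrt{2ph}.
\end{equation}
Write $\Delta_j=\|\Phi_j(X)-\Phi_j(Y)\|_2$, $A=A_j(X)$ and $A'=A_j(Y)$. Then
$$
\Phi_j(X)-\Phi_j(Y)=B(X_j,Z_j),\qquad B(x,z)=Ax-A'(\rho x+\sigma z).
$$
The linear map $B$ depends only on $(X_i,Z_i)_{i<j}$. It satisfies $\|B\|_{op}\le2L$ and
$$
\|B\|^2=\rho\|A-A'\|^2+(1-\rho)\big(\|A\|^2+\|A'\|^2\big).
$$
The map $[\cdot]_L$ is a contraction, $1-\rho\le\sigma^2$, and $X$ and $Y$ have law $\gamma$. It follows that $E\|B\|^2\le\Delta_{j-1}^2+2\sigma^2$.

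Let $h_j$ be the expected relative entropy, with respect to $\gamma$, of the conditional law of $(X_j,Z_j)$ given $(X_i,Z_i)_{i<j}$. We apply \eqref{T2} to this conditional law and take $L^2$-norms:
$$
\Delta_j\le\Delta_{j-1}+\sqrt2\,\sigma+2L\sqrt{2h_j}.
$$
We have $\Delta_0=0$, and $\sum h_j=h$ by the chain rule. The Cauchy--Schwarz inequality now gives \eqref{ent}.

\emph{Step 3: arbitrary Gaussian pairs.} Let $(X,X')$ be a Gaussian pair, and let $Z$ be independent of it with law $\gamma$. Put
$$
Z'=Z+\frac\rho\sigma(X-X'),\qquad Y=\rho X+\sigma Z=\rho X'+\sigma Z' .
$$
The law of $(X,Z)$ has relative entropy zero. Given $X'$, the law of $Z'$ is a mixture of translates of $\gamma$. By convexity, the law of $(X',Z')$ has relative entropy at most $E|X-X'|^2/(2\sigma^2)$. Applying \eqref{ent} to both couples, we get
$$
\|\Phi(X)-\Phi(X')\|_2\le2\sqrt2\,p/t+2\sqrt p\,Lt\,\|X-X'\|_2 .
$$
Thus Lemma \ref{kir} applies with $\eta=4p/t\le4^q/t$ and $\Lambda=\sqrt{8p}\,Lt\le3q\,t^{q+1}\ell$. Together with \eqref{trunc}, this proves the theorem.
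\end{proof}

\section{\bf Decomposition of the multilinear functionals}\label{dec}

A general tensor is reduced to the preceding case by an energy increment argument, as in the strong regularity lemma in Hilbert space \cite{LS}. Fix $\lambda\in(0,1]$. For a tensor $T$ of order $p$ and a real number $r>0$, let
$$
d_r(T)=\min\Big\{\Big\|T-\sum_ST_S\Big\|^2+\lambda\sum_S\|T_S\|^2:\ \operatorname{rank}(T_S)_{[S]}\le r\ \text{for all }S\Big\}.
$$
Here $S$ runs over the nonempty subsets of $\{1,\dots,p\}$, and each $T_S$ is a tensor of order $p$. The minimum is attained, because the constraint is closed and the functional is coercive. It is nonincreasing in $r$ and lies in $[0,\|T\|^2]$.

\begin{lemma}\label{greedy}
Let $\|T\|\le1$, let $(T_S)$ be a minimizer for $d_r(T)$, and put $R=T-\sum_ST_S$. Then $\|R\|\le1$ and $\|T_S\|^2\le1/\lambda$. If $r'\ge2r$ and $\ell=\sqrt{2/r'}$, then for every $S$
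$$
\psi_\ell(R_{[S]})^2\le4\big(d_r(T)-d_{r'}(T)\big)+4\lambda .
$$
\end{lemma}

\begin{proof}
The first two bounds follow from $d_r(T)\le1$. Let $R'$ be the part of the singular value decomposition of $R_{[S]}$ which corresponds to the singular values greater than $\ell$. Its rank is at most $\ell^{-2}\le r'-r$. Moreover $\langle R,R'\rangle=\|R'\|^2$ and $\psi_\ell(R_{[S]})\le\|R'\|$. Replacing $T_S$ with $T_S+R'/2$, we find
$$
d_{r'}(T)\le d_r(T)-\frac34\|R'\|^2+\lambda\langle T_S,R'\rangle+\frac\lambda4\|R'\|^2 .
$$
Since $\lambda\langle T_S,R'\rangle\le\lambda^2\|T_S\|^2+\|R'\|^2/4$, the right hand side is at most $d_r(T)-\|R'\|^2/4+\lambda$.
\end{proof}

Each $T_S$ becomes a tensor of lower order once $r$ scalar polynomials are fixed. This produces many tensors, which must all be approximated with the same $k$. We therefore state the induction for a random tensor. The symbol $\bE$ denotes the average over the choice of this tensor.

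\begin{theorem}\label{multi}
For each integer $q\ge0$ and each $\eps\in(0,1)$ there is a constant $B(q,\eps)\ge1$ with the following property. Let $\bT$ be a random tensor with finitely many values, all of order at most $q$ and of norm at most $1$. For every $\kappa>0$ there is $k\in[\kappa,B(q,\eps)\kappa]$ such that
$$
\bE\,\err\big(\bT;k,\eps/\sqrt k\big)^2\le\eps^2 .
$$
\end{theorem}

\begin{proof}
Tensors of order zero are constants, so we can take $B(0,\eps)=1$. Let $q\ge1$ and assume the result for $q-1$. Put
$$
m=2^q,\qquad t=\frac{8\cdot4^q}\eps,\qquad\lambda=\frac1{2t^2},\qquad n=\lceil1/\lambda\rceil,
$$
$$
b=2m\,B(q-1,t^{-5})\log(3t^6),\qquad\Gamma=72\,q^2t^{2q+2}\eps^{-2}\,b .
$$
We shall prove the assertion with $B(q,\eps)=\Gamma^n$.

\emph{Step 1: the regular part.} The function $r\mapsto\bE\,d_r(\bT)$ is nonincreasing with values in $[0,1]$. So one of the numbers $r=\kappa\Gamma^i$, $0\le i<n$, satisfies
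$$
\bE\big[d_r(\bT)-d_{\Gamma r}(\bT)\big]\le\lambda .
$$
Fix this $r$ and decompose each value of $\bT$ as $R+\sum_ST_S$ by Lemma \ref{greedy}. For a value of order zero there is only the constant $R$, which is approximated without error. For the other values we apply Theorem \ref{regular} with $\ell=\sqrt{2/(\Gamma r)}$. By Lemma \ref{greedy}, the corresponding $\delta$ satisfies $\bE\delta^2\le8\lambda=4/t^2$. Also $3q\,t^{q+1}\ell=\eps/(2\sqrt{br})$. Hence
\begin{equation}\label{e1}
\Big(\bE\,\err\Big(R;0,\frac\eps{2\sqrt{br}}\Big)^2\Big)^{1/2}\le\frac{4\cdot4^q}t=\frac\eps2 .
\end{equation}

\emph{Step 2: rounding the parts of low rank.} The singular value decomposition of $(T_S)_{[S]}$ gives
$$
T_S(x)=\sum_{1\le j\le r}\theta_j(x_S)\,Q_j(x_{S^c}).
$$
The $\theta_j$ are real multilinear forms with $E\theta_j^2=1$, so $E\theta_j^4\le9^q$ by hypercontractivity. The $Q_j$ are mutually orthogonal tensors of order at most $q-1$, and $\sum_j\|Q_j\|^2\le1/\lambda\le4t^2$.

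If $|\theta_j|\le t^3$, let $\beta_j$ be $\theta_j$ rounded towards zero to a multiple of $t^{-3}$. Otherwise let $\beta_j=0$. The vector $\beta=(\beta_j)$ is a function of $x_S$ with at most $e^{\kappa'}$ values, where $\kappa'=r\log(3t^6)$. We have
$$
E(\theta_j-\beta_j)^2\le t^{-6}(1+E\theta_j^4)\le16^qt^{-6}.
$$
Put $Q_\beta=\sum_j\beta_jQ_j$ and $\widehat T_S(x)=Q_{\beta(x_S)}(x_{S^c})$. The $Q_j$ are orthogonal, and $x_S$ is independent of $x_{S^c}$. Therefore $\|Q_\beta\|\le2t^4$ for every value of $\beta$, and
\begin{equation}\label{e2}
\sum_S\|T_S-\widehat T_S\|_2\le m\cdot4^qt^{-3}\cdot2t\le\frac\eps4 .
\end{equation}

\emph{Step 3: the induction.} Define a random tensor $\bT'$ as follows. Draw $\bT$, then a uniform subset $S$ of $\{1,\dots,q\}$, then $\beta$ according to its law. Set $\bT'=Q_\beta/(2t^4)$, or $\bT'=0$ if the decomposition has no term indexed by $S$. The induction hypothesis gives $k'\in[\kappa',B(q-1,t^{-5})\kappa']$ such that
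$$
\bE\,\err\big(\bT';k',t^{-5}/\sqrt{k'}\big)^2\le t^{-10}.
$$
Put $L'=2/(t\sqrt{k'})$. To approximate $\widehat T_S$, take the union, over the values of $\beta$, of families approximating $Q_\beta$. Their members are regarded as functions of $x$ which depend only on $x_{S^c}$. Since $\beta$ is independent of $x_{S^c}$ and $\kappa'\le k'$,
$$
\err(\widehat T_S;2k',L')^2\le\sum_yP(\beta=y)\,\err(Q_y;k',L')^2 .
$$
It follows that $\bE\sum_S\err(\widehat T_S;2k',L')^2\le m(2t^4)^2t^{-10}=4m/t^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e3}
\Big(\bE\Big[\sum_S\err(\widehat T_S;2k',L')\Big]^2\Big)^{1/2}\le\frac{2m}t\le\frac\eps4 .
\end{equation}

Let $k=2mk'$. Then $\kappa\le k\le br\le\Gamma^n\kappa$, and
$$
\frac\eps{2\sqrt{br}}+mL'\le\frac\eps{2\sqrt k}+\frac{(2m)^{3/2}}{t\sqrt k}\le\frac\eps{\sqrt k}.
$$
It remains to combine \eqref{e1}, \eqref{e2} and \eqref{e3} by means of \eqref{sub}.
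\end{proof}

\section{\bf Approximation of the Sobolev maps}

\begin{theorem}\label{main}
For every $\eps\in(0,1)$ there is a constant $C(\eps)$ with the following property. Let $K$ be a separable Hilbert space, $F\in\DD_{2,1}(K)$ and $\kappa>0$. Then there are $k\in[\kappa,C(\eps)\kappa]$ and at most $e^k$ maps $g_a:W\to K$ such that
$$
\Big\|\min_a|F-g_a|\Big\|_2\le\eps\|\nabla F\|_2,\qquad
\Lip(g_a)\le\frac{\eps\|\nabla F\|_2}{\sqrt k}.
$$
Each $g_a$ is a Lipschitz function of finitely many continuous linear functionals on $W$.
\end{theorem}

\begin{proof}
We may assume that $\|\nabla F\|_2=1$. Choose an orthonormal basis of $H$ in $W^*$. Take the conditional expectation of $F$ given the first $M$ coordinates, project its values on a finite dimensional subspace, and truncate its chaos expansion. In this way we find a polynomial map $G=\sum_qG_q$ on $\R^M$ with $\|F-G\|_2\le\eps/3$ and $\sum_qq\|G_q\|_2^2\le1$.

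Let $n=\lceil41\eps^{-4}\rceil$, and write $x=n^{-1/2}(x_1+\dots+x_n)$ with independent standard Gaussian vectors $x_j$. Let $f_q$ be the symmetric kernel of $G_q$, so that $\|G_q\|_2^2=q!\|f_q\|^2$. As a function of $(x_1,\dots,x_n)$, $G_q(x)$ has a kernel made of $n^q$ orthogonal blocks. These are indexed by $(j_1,\dots,j_q)$, and each is equal to $n^{-q/2}f_q$. For $q\geq1$, the blocks with distinct indices contribute $\sum_{|S|=q}T^S$, where
$$
T^S=q!\,n^{-q/2}f_q(x_{j_1},\dots,x_{j_q}),\qquad S=\{j_1<\dots<j_q\}.
$$
Each $T^S$ is multilinear, of order at most $n$ and of norm at most $1$. The proportion of the other blocks is at most $\min(1,q^2/(2n))\le q/\sqrt{2n}$. Therefore
$$
\Big\|G(x)-G_0-\sum_{S\ne\emptyset}T^S\Big\|_2^2\le\frac1{\sqrt{2n}}\le\frac{\eps^2}9 .
$$

Put $m=2^n$, $\eps_1=\eps/(3m^{3/2})$ and $C(\eps)=B(n,\eps_1)$. Apply Theorem \ref{multi}, with $\kappa/m$ in place of $\kappa$, to $T^S$ with $S$ uniform and $T^\emptyset=0$. Call $k_1$ the resulting number and put $k=mk_1$, so that $k\in[\kappa,C(\eps)\kappa]$. We have
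$$
\sum_S\err\big(T^S;k_1,\eps_1/\sqrt{k_1}\big)\le m\eps_1<\frac\eps3,
\qquad\frac{m\eps_1}{\sqrt{k_1}}\le\frac\eps{\sqrt k}.
$$
By \eqref{sub}, there are at most $e^k$ maps $\tilde g_a$ on $\R^{nM}$ with $\Lip(\tilde g_a)\le\eps/\sqrt k$ and
$$
E\min_a|G(x)-\tilde g_a(x_1,\dots,x_n)|^2\le(2\eps/3)^2 .
$$
The vector $y=(x_j-x/\sqrt n)_{j\le n}$ is independent of $x$. By Fubini's theorem we can fix a value of $y$ for which the last inequality holds with the expectation taken over $x$ alone. For fixed $y$, the map $x\mapsto(y_j+x/\sqrt n)_{j\le n}$ is an isometric embedding. We obtain the $g_a$ by composing the $\tilde g_a$ with it.
\end{proof}

\begin{remark}
At each stage of the induction the parameter $t$ is at most raised to the sixth power. Following the constants gives $C(\eps)\le\exp\exp\exp(c\,\eps^{-4})$ with a universal $c$.
\end{remark}

The index of the best map depends on the path. The F\"ollmer shifts of the conditioned Wiener measures remove this dependence.

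\begin{theorem}\label{shift}
Let $F\in\DD_{2,1}(K)$, $\eps\in(0,1)$ and $r>0$. There are a random variable $\alpha$ on $W$ with finitely many values, maps $g_a$ with $\Lip(g_a)\le\sqrt{2C(\eps)}\,\|\nabla F\|_2/r$, and a shift $V=I_W+v$ with the following properties. Under $\mu$, $V$ is a Brownian motion for the filtration $\calF_t\vee\sigma(\alpha)$; in particular it is independent of $\alpha$. Moreover
$$
\|v\|_2\le r,\qquad\|F-g_\alpha\circ V\|_2\le3\eps\|\nabla F\|_2 .
$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $\kappa=r^2/(2C(\eps))$, and let $\alpha$ be the first index which minimizes $|F-g_a|$. On $\{\alpha=a\}$, let $v$ be the F\"ollmer drift of $\mu(\cdot|\alpha=a)$. Then $V$ is a Brownian motion for the enlarged filtration, and
$$
E|v|_H^2=2\sum_a\mu(\alpha=a)\log\frac1{\mu(\alpha=a)}\le2k\le r^2 .
$$
Finally
$$
\|F-g_\alpha\circ V\|_2\le\eps\|\nabla F\|_2+\frac{\eps\|\nabla F\|_2}{\sqrt k}\sqrt{2k}\le3\eps\|\nabla F\|_2 .\qedhere
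$$
\end{proof}

In particular, suppose that $\|\nabla F\|_2^2\le DN$. Then the law of $F$ is within quadratic Wasserstein distance $\delta\sqrt N$ of a mixture of at most $e^{\delta N}$ Lipschitz images of $\mu$. Each of these satisfies a logarithmic Sobolev inequality with a constant depending only on $D$ and $\delta$.

\section{\bf Equivalence of stable and Lipschitz algorithms}

A \emph{search problem} is a Borel, or more generally analytic, set $\calS\subset W\times K$ of couples formed by an instance and a solution. A map $\calA$ \emph{solves} it at $w$ if $(w,\calA(w))\in\calS$. Given a scale $N>0$, the approximate problem is
$$
\calS^\delta=\big\{(w+h,y+z):\ (w,y)\in\calS,\ |h|_H\le\delta\sqrt N,\ |z|\le\delta\sqrt N\big\}.
$$
This set is again analytic. For independent $w,w'$ with law $\mu$, put
$$
\Delta_s(\calA)=E\big|\calA(w)-\calA\big(e^{-s}w+\sqrt{1-e^{-2s}}\,w'\big)\big|^2
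=2\sum_q(1-e^{-qs})\|\calA_q\|_2^2 .
$$

\begin{theorem}\label{algo}
For $p,\delta,s\in(0,1)$ there are $L,c>0$, depending only on these three numbers, with the following property. Suppose that $\calA\in L^2(\mu,K)$ solves $\calS$ with probability at least $p$ and that $\Delta_s(\calA)\le p\delta^2N/32$. Then some $g$ with $\Lip(g)\le L$ solves $\calS^\delta$ with probability at least $1-\frac2pe^{-cN}$.
\end{theorem}

\begin{proof}
Let $F=P_s\calA$. Jensen's inequality gives $\|\calA-F\|_2^2\le p\delta^2N/32$. Since $xe^{-2x}\le1-e^{-x}$ for $x\ge0$, we also have $\|\nabla F\|_2^2\le\Delta_s(\calA)/(2s)\le N/s$. Apply Theorem \ref{main} to $F$ with
$$
\eps^2=\frac{sp\delta^2}{32},\qquad c=\frac{\delta^2}{8C(\eps)},\qquad\kappa=cN .
$$
We obtain $E\min_a|\calA-g_a|^2\le p\delta^2N/8$. So $\min_a|\calA-g_a|\le\delta\sqrt N/2$ outside a set of measure at most $p/2$. Consequently, for one member $g$ of the family, the set
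$$
\big\{w:\ (w,\calA(w))\in\calS,\ |\calA(w)-g(w)|\le\delta\sqrt N/2\big\}
$$
contains a Borel set $\Omega$ of measure at least $\frac p2e^{-k}$. Put $r=\sqrt{8k}\le\delta\sqrt N$. By \eqref{conc}, the complement of $\Omega+rB_H$ has measure at most $\frac2pe^{-k}\le\frac2pe^{-cN}$. For $w\in\Omega$ and $|h|_H\le r$,
$$
|g(w+h)-\calA(w)|\le\frac{\eps\sqrt{N/s}}{\sqrt k}\sqrt{8k}+\frac{\delta\sqrt N}2\le\delta\sqrt N .
$$
Thus $g$ solves $\calS^\delta$ on $\Omega+rB_H$. Its Lipschitz constant is at most $L=\eps/\sqrt{sc}$.
\end{proof}

A randomized algorithm is a measurable map $\calA_N(w,\omega)$, square integrable in $w$, where the seed $\omega$ is independent of $w$. We call a sequence of such maps \emph{stable} if
$$
\lim_{s\to0}\limsup_{N\to\infty}\frac1NE_\omega\Delta_s\big(\calA_N(\cdot,\omega)\big)=0 .
$$
This class contains the asymptotically stable algorithms of \cite{Sel}.

\begin{corollary}\label{equiv}
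For any sequence of search problems $\calS_N\subset W\times\R^N$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\delta>0$, some stable sequence solves $\calS_N^\delta$ with a probability whose lower limit is positive.
\item[(b)] For every $\delta>0$ there is $D$ such that, for large $N$, a polynomial map of degree at most $D$ and of variance at most $DN$ solves $\calS_N^\delta$ with probability at least $1-\delta$.
\item[(c)] For every $\delta>0$ there are $L,c>0$ such that, for large $N$, a map with Lipschitz constant at most $L$ solves $\calS_N^\delta$ with probability at least $1-e^{-cN}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may take $\delta<1$, and we note that $(\calS^\delta)^\delta\subset\calS^{2\delta}$.

Assume (a), with success probability at least $2p$ for large $N$. The seeds for which the success probability is at least $p$ form a set of measure at least $p$. For $s$ small and $N$ large, Markov's inequality shows that one of these seeds satisfies $\Delta_s\le p\delta^2N/32$. Theorem \ref{algo} then gives (c).

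A map $g$ as in (c) has $\|\nabla g\|_2^2\le L^2N$. Its projection on the chaoses of order at most $D$ has variance at most $L^2N$ and lies within $L\sqrt{N/D}$ of $g$ in $L^2$. For large $D$, Markov's inequality gives (b).

Finally, a polynomial as in (b) has $\Delta_s\le2D^2sN$, which gives (a).
\end{proof}

\begin{remark}
The corollary transfers to stable algorithms every impossibility result for Lipschitz algorithms which tolerates perturbations of size $\delta\sqrt N$. As an illustration, let $H_N(w,y)$ be a mixed even $p$-spin Hamiltonian with Gaussian coefficients $w$, and let $\eta>0$. Huang and Sellke \cite{HS} show that maps into $[-1,1]^N$ with bounded Lipschitz constants reach the energy $(\mathsf{ALG}+\eta)N$ with exponentially small probability, where $\mathsf{ALG}$ is their algorithmic threshold. On the cube, $H_N$ is $O(\sqrt N)$-Lipschitz in $w$, and with probability tending to one it is also $O(\sqrt N)$-Lipschitz in $y$. Take $\calS_N=\{(w,y):y\in[-1,1]^N,\ H_N(w,y)\ge(\mathsf{ALG}+2\eta)N\}$, take $\delta$ small, and project the map $g$ on the cube. It follows that every stable sequence solves $\calS_N$ with probability tending to zero.
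\end{remark}

\section{\bf Variational problems with regular controls}\label{var}

We return to the functional $J$ on $W=C_0([0,1],\R^d)$, and we assume that
\begin{equation}\label{flip}
|f(w)-f(w')|\le\sqrt N\sup_{t\le1}|w(t)-w'(t)| .
\end{equation}
Such an $f$ is tamed in the sense of \cite{U}, that is, $\inf J=-\log E[e^{-f}]$.

\begin{definition}
Let $J_{\rm Sob}(D)$ be the infimum of $J$ over the adapted $u\in\DD_{2,1}(H)$ with $\|\nabla u\|_2^2\le DN$. Let $J_{\rm Lip}(L)$ be its infimum over the $u\in L_a^2(\mu,H)$ such that $I_W+u$ is a bijection of $W$ with an adapted inverse $I_W+u'$, where $\Lip(u)\le L$ and $\Lip(u')\le L$.
\end{definition}

\begin{theorem}\label{control}
For all $D\ge1$ and $\delta\in(0,1)$ there is $L=L(D,\delta)$ such that, for every $d$, every $N$ and every $f$ satisfying \eqref{flip},
$$
J_{\rm Lip}(L)\le J_{\rm Sob}(D)+\delta N .
$$
Conversely, if $d\le N$, then for all $L$ and $\delta$ there is $D=D(L,\delta)$ such that $J_{\rm Sob}(D)\le J_{\rm Lip}(L)+\delta N$.
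\end{theorem}

\begin{proof}
The control $0$ belongs to both classes, so we need only consider controls with $J(u)\le J(0)$. By \eqref{flip}, these satisfy $\|u\|_2\le2\sqrt N$.

Put $\eta=\delta/7$, $n=\lceil2/\eta^2\rceil$ and $t_j=j/n$. Let $\pi_j$ be the projection of $H$ which restricts the time derivative to $(t_{j-1},t_j]$. For $h\in H$, let $\Pi h$ be the path which starts from $0$, is affine on each of these intervals, and satisfies $\Pi h(t_j)=h(t_{j-1})$. Then $\Pi$ is a contraction of $H$ of rank at most $nd$, and $\sup_t|\Pi h(t)-h(t)|\le\eta|h|_H$. Hence
\begin{equation}\label{delay}
J(\Pi u)\le J(u)+2\eta N .
\end{equation}
If $\Lip(u)\le L$, then $\|\nabla\Pi u\|_2^2\le ndL^2$. This proves the converse statement.

Now let $u$ be admissible for $J_{\rm Sob}(D)$. Apply Theorem \ref{shift} to $F=\Pi u$ with $r=\eta\sqrt N$ and $\eps=\eta/(3\sqrt D)$. The maps $g_a$ satisfy $\Lip(g_a)\le L_0=\sqrt{2C(\eps)D}/\eta$. They need not be adapted, so we put
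$$
u_a=\sum_{j=1}^nE[\pi_jg_a|\calF_{t_{j-1}}],
$$
where the conditional expectations are defined everywhere by integrating over the later increments. Each $\pi_ju_a$ depends only on the path up to $t_{j-1}$, and $\Lip(\pi_ju_a)\le L_0$. The equation $h+u_a(w+h)=0$ therefore has a unique solution $h=u_a'(w)$, which is given recursively by
$$
\pi_jh=-\pi_ju_a\Big(w+\sum_{i<j}\pi_ih\Big).
$$
So $I_W+u_a$ is a bijection with the adapted inverse $I_W+u'_a$. By induction on $j$, both $u_a$ and $u_a'$ have Lipschitz constant at most $L=(1+L_0)^n$.

The process $V$ is a Brownian motion for $\calF_t\vee\sigma(\alpha)$, and $\pi_jF$ is $\calF_{t_{j-1}}$-measurable. Thus
$$
\pi_j(F-u_\alpha\circ V)=E\big[\pi_j(F-g_\alpha\circ V)\,\big|\,\calF_{t_{j-1}}\vee\sigma(\alpha)\big].
$$
Summing the squared norms over $j$ gives $\|F-u_\alpha\circ V\|_2\le\eta\sqrt N$. Since $V$ is independent of $\alpha$ and $\|v\|_2\le\eta\sqrt N$,
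\begin{align*}
\sum_a\mu(\alpha=a)J(u_a)
&=E\Big[f(V+u_\alpha\circ V)+\frac12|u_\alpha\circ V|_H^2\Big]\\
&\le E[f\circ(I_W+F)]+2\eta N+\frac12\big(\|F\|_2+\eta\sqrt N\big)^2\\
&\le J(F)+5\eta N .
\end{align*}
By \eqref{delay}, $J(u_a)\le J(u)+\delta N$ for at least one $a$.
\end{proof}

\begin{remark}
Let $d\nu=e^{-f}d\mu/E[e^{-f}]$. For an invertible adapted shift $U=I_W+u$, \"Ust\"unel's theorem \cite{U} gives $H(U\mu|\mu)=\frac12E|u|_H^2$, and hence $J(u)+\log E[e^{-f}]=H(U\mu|\nu)$. So if a control with $\|\nabla u\|_2^2\le DN$ comes within $\delta N$ of the infimum, there is an adapted shift $U$, bi-Lipschitz with constants depending only on $D$ and $\delta$, such that $H(U\mu|\nu)\le2\delta N$.
\end{remark}

The restriction to regular controls can change the value of the problem. The following example is a variant of Derrida's random energy model \cite{D}.

\begin{proposition}\label{gap}
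There are functionals $f_N$ satisfying \eqref{flip} with $d=N$, and a constant $c>0$, such that for every $D$
$$
\liminf_{N\to\infty}\frac1N\Big(J_{\rm Sob}(D)+\log E[e^{-f_N}]\Big)\ge c .
$$
\end{proposition}

\begin{proof}
Let $\theta=2^{-10}$, $b=\theta\sqrt{2/5}$ and $m=\lfloor e^{b^2N/2}\rfloor$. Two independent uniform unit vectors of $\R^N$ have an inner product larger than $\theta$ in absolute value with probability at most $2e^{-N\theta^2/2}$. By the union bound, there are unit vectors $e_1,\dots,e_m$ with $|\langle e_a,e_{a'}\rangle|\le\theta$ for $a\ne a'$. Put
$$
Z_a=\langle w(1),e_a\rangle,\qquad f_N=-2b\sqrt N\max_aZ_a .
$$
The variable $\max_aZ_a$ has mean at most $b\sqrt N$ and variance at most $1$.

Under the probability with density $\exp(2b\sqrt NZ_a-2b^2N)$, the vector $w(1)$ is translated by $2b\sqrt Ne_a$. For large $N$, the maximum is then attained at $a$ with probability at least $1/2$. Hence
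\begin{equation}\label{low}
\log E[e^{-f_N}]\ge\log(m/2)+2b^2N=\tfrac52b^2N-O(1).
\end{equation}

Let $u$ be admissible for $J_{\rm Sob}(D)$ with $J(u)\le J(0)$, so that $\|u\|_2\le4b\sqrt N$. Let $\alpha$ be the first index which maximizes $Z_a+\langle u(1),e_a\rangle$. Fix $\eta,s>0$, and put $I=\{a:\mu(\alpha=a)\ge\eta\}$ and $Y=e_\alpha1_{\{\alpha\notin I\}}$. Note that $|I|\le1/\eta$. On $\{\alpha\in I\}$ we use $Z_\alpha\le\sum_{a\in I}|Z_a|$ and $2b\sqrt N|u|_H-\frac12|u|_H^2\le2b^2N$. On the complement we use $Z_\alpha\le b\sqrt N+(\max_aZ_a-b\sqrt N)_+$. This gives
$$
-J(u)\le2b^2N+2b\sqrt N(\eta^{-1}+1)+2b\sqrt N\,E\langle u(1),Y\rangle .
$$
By hypercontractivity,
$$
\|P_sY\|_2^2\le\theta+\sum_{a\notin I}\|P_s1_{\{\alpha=a\}}\|_2^2
\le\theta+\sum_{a\notin I}\mu(\alpha=a)^{1+\tanh s}\le\theta+\eta^{\tanh s}.
$$
Since $\|u-P_su\|_2^2\le sDN$, it follows that
$$
E\langle u(1),Y\rangle\le\sqrt{sDN}+4b\sqrt N\big(\theta+\eta^{\tanh s}\big)^{1/2}.
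$$
Let $N\to\infty$, then $\eta\to0$, then $s\to0$. We obtain
$$
\limsup_{N\to\infty}\frac{-J_{\rm Sob}(D)}N\le2b^2+8b^2\sqrt\theta=\tfrac94b^2 .
$$
In view of \eqref{low}, we can take $c=b^2/4$.
\end{proof}

\end{document}
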